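\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{A Short Proof of the Satisfiability Threshold for a Random Uniquely Extendible Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connamacher and Molloy located the satisfiability threshold of random $(3,4)$-UE-CSP, an NP-complete constraint satisfaction problem. Their proof depends on a computer-aided maximization of a function of three variables. We give a short proof that can be checked by hand. We write the second moment as a sum over sets of clauses, and the maximization is replaced by the positivity of $6-5w+2w^2+w^3$ for $w>0$. The only result we quote is the standard description of the 2-core of a random hypergraph.
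\end{abstract}

\section{Introduction}

The exact satisfiability threshold is known for only a few random constraint satisfaction problems (CSPs). An early example is 3-XOR-SAT, for which Dubois and Mandler~\cite{DM} applied the second moment method to the 2-core of the formula. Their theorem was extended to $k$-XOR-SAT in~\cite{DGMMPR,PS} and to linear equations over finite fields in~\cite{ACGM}, and a simplified proof appears in~\cite{CKKR}. All of these problems are in P.

Connamacher and Molloy~\cite{CM} showed that an NP-complete problem, $(3,4)$-UE-CSP, has the same threshold as 3-XOR-SAT. Write $U^{(3,4)}_{n,m}$ for a random instance of their problem on $n$ variables with $m$ clauses. The model is described in Sections~\ref{sec:ue} and~\ref{sec:model}, and the constant $c^*=0.917935\ldots$ in Section~\ref{sec:core}. We give a new proof of their main theorem.

\begin{theorem}[Connamacher and Molloy~\cite{CM}]\label{main}
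The formula $U^{(3,4)}_{n,m=cn}$ is a.a.s.\footnote{That is, with probability tending to 1 as $n\to\infty$.} satisfiable for every constant $c<c^*$, and a.a.s.\ unsatisfiable for every constant $c>c^*$.
\end{theorem}

The proof in~\cite{CM} classifies pairs of assignments by three overlap parameters. It requires uniform asymptotics for generalized Stirling numbers, the Laplace method, separate estimates near the boundary of the domain, and an interval arithmetic program that treats the interior and 28 boundary cases.

We know of no later proof. Goerdt and Falke~\cite{GF} proved the corresponding statement for clauses of size $k>8$ over four values. Gao and Morrison~\cite{GM} found the threshold for families of uniquely extendible constraints that reduce to equations over one abelian group, and in~\cite{GM2} they study equations over commutative rings. These results do not include Theorem~\ref{main}.

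Our proof is also a second moment argument, but we fix the hypergraph first. The normalized variance is then exactly a sum of nonnegative weights, one for each nonempty set of clauses of the 2-core. We only have to show that this sum is small, so crude estimates suffice, and the only parameter is the size of the set. One choice of the variable in a generating function then handles all linear sizes at once, and leaves a polynomial inequality.

Several ingredients come from earlier work. The use of the 2-core follows~\cite{DM,CM}. The probabilities in Lemma~\ref{pair} were computed in~\cite{CM}. Their generating polynomial is due to Goerdt and Falke~\cite{GF}, who attach it to clauses, whereas we attach it to variables. Lemma~\ref{variance} is a weighted analogue of Kolchin's method of critical row sets~\cite{Kol}, which Pittel and Sorkin~\cite{PS} applied to the 2-core of $k$-XOR-SAT. The coefficient bound is the usual estimate for the weight enumerator of a low-density parity-check code~\cite{Gal}, and our parametrization of it is a four-valued version of the one used by M\'easson, Montanari and Urbanke~\cite{MMU}. What we add is the application of this approach to constraints that are not linear equations, and the elementary inequality (Lemma~\ref{key}) that carries it up to $c^*$.

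\section{Uniquely Extendible Constraints}\label{sec:ue}

Every variable takes a value in $\{1,2,3,4\}$. A \emph{clause} consists of three ordered \emph{places}, each occupied by a variable.

\begin{definition}
A set $C\subseteq\{1,2,3,4\}^3$ is a \emph{uniquely extendible constraint} if each choice of values for any two coordinates extends to exactly one member of $C$. An instance of \emph{$(3,4)$-UE-CSP} is a set of clauses, each on three distinct variables and each carrying such a constraint. An assignment \emph{satisfies} the instance if the triple of values on each clause belongs to the constraint of that clause.
\end{definition}

We need just one fact about these constraints.

\begin{lemma}\label{pair}
Let $C$ be a uniformly random uniquely extendible constraint, and let $a,b$ be triples that differ in exactly $i$ coordinates. Then
\[
\pr(a\in C)=\frac14,\qquad
\pr(a,b\in C)=\frac1{16}\Bigl(1+3\bigl(-\tfrac13\bigr)^i\Bigr).
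\]
\end{lemma}

\begin{proof}
The distribution of $C$ is unchanged if we permute the four values in any one coordinate. Since $|C|=16$, this gives $\pr(a\in C)=16/64$. It also shows that $\pr(b\in C\mid a\in C)$ depends only on the set of coordinates where $a$ and $b$ differ.

Suppose that $a\in C$. No member of $C$ differs from $a$ in exactly one coordinate. For each coordinate, four members of $C$ agree with $a$ there, so $C$ contains 3 of the 9 triples that agree with $a$ there and nowhere else. The other $16-1-9=6$ members of $C$ are among the 27 triples that differ from $a$ everywhere. So $\pr(b\in C\mid a\in C)$ equals $1,0,\frac13,\frac29$ for $i=0,1,2,3$, as claimed.
\end{proof}

For a set $T$ of clauses, let $\deg_T(v)$ be the number of places of $T$ occupied by the variable $v$. Call $T$ a \emph{stopping set} if no variable has $\deg_T(v)=1$. A union of stopping sets is a stopping set, so there is a stopping set $K$ that contains all the others. The clauses of $K$, with the variables that occur in them, form the \emph{2-core}. Throughout, $n'$ and $m'$ are its numbers of variables and clauses, and $d_v=\deg_K(v)$.

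\section{The Random Model}\label{sec:model}

To generate $U^{(3,4)}_{n,m}$, take a uniformly random 3-uniform hypergraph $H$ with $m$ edges on the $n$ variables. Its edges are the clauses, and they receive independent, uniformly random, uniquely extendible constraints. We list the clauses, and the variables within each clause, in random order. We always take $m=\lfloor cn\rfloor$ with $c$ constant.

It is easier to compute with the list of clauses $\tH$ in which each of the $3m$ places receives an independent, uniformly random variable. With probability
\[
\bigl((1-\tfrac1n)(1-\tfrac2n)\bigr)^m-O(m^2/n^3)=\rme^{-3c}+o(1),
\]
no clause of $\tH$ repeats a variable and no two clauses have the same set of variables. Conditional on this event, $\tH$ is distributed as $H$. Hence, for every nonnegative function $X$ of the list of clauses,
\begin{equation}\label{transfer}
\ex X(H)\le(\rme^{3c}+o(1))\,\ex X(\tH).
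\end{equation}

The next lemma is a standard symmetry property of cores.

\begin{lemma}\label{uniform}
In $\tH$, condition on which of the $m$ positions in the list belong to $K$, and on the degrees $(d_v)$. Then the $3m'$ places of $K$ are filled by a uniformly random arrangement of $d_v$ copies of each variable $v$.
\end{lemma}

\begin{proof}
Permuting the contents of the places of $K$ does not change $\deg_T$ for any $T\supseteq K$. So $K$ remains the largest stopping set, with the same degrees. The lemma follows because all outcomes of $\tH$ are equally likely.
\end{proof}

\section{The Threshold for $(3,4)$-UE-CSP}

We now define $c^*$ and prove Theorem~\ref{main}. The proofs of two short lemmas are postponed to Section~\ref{sec:details}.

\subsection{The 2-core and $c^*$}\label{sec:core}

For $c>c_0=\min_{x>0}\frac{x}{3(1-\rme^{-x})^2}=0.818\ldots$, let $x=x(c)$ be the largest root of $x=3c(1-\rme^{-x})^2$. Let $Z$ be a Poisson variable with parameter $x$, conditioned to be at least 2. Thus
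\begin{equation}\label{mean}
\ex Z=\frac{x(\rme^x-1)}{\rme^x-1-x}.
\end{equation}
We quote the size and degree distribution of the 2-core from Cain and Wormald~\cite{CW}; see also~\cite{Mol,AM}. This result concerns the hypergraph alone.

\begin{lemma}[\cite{CW}]\label{core}
Fix $c>c_0$. For the 2-core of $H$ and each fixed $i\ge2$, the following limits hold in probability:
\[
\frac{n'}{n}\to1-\rme^{-x}-x\rme^{-x},\qquad
\frac{3m'}{n'}\to\ex Z,\qquad
\frac{|\{v:d_v=i\}|}{n'}\to\pr(Z=i).
\]
\end{lemma}

The root $x$ is continuous and strictly increasing in $c$, and the derivative of $\ex Z$ with respect to $x$ is $\var(Z)/x>0$. So $\ex Z$ is continuous and strictly increasing in $c$. As in~\cite{CM}, we take $c^*$ to be the density at which $m'/n'\to1$.

\begin{definition}
The constant $c^*=0.917935\ldots$ is the value of $c$ for which $\ex Z=3$.
\end{definition}

\subsection{The First and Second Moments}

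We begin with the easy half of the theorem, which we prove as in~\cite{CM}.

\begin{proof}[Proof of Theorem~\ref{main} for $c>c^*$]
Given $H$, the expected number of assignments satisfying the 2-core is $4^{n'-m'}$, by Lemma~\ref{pair}. This bounds the conditional probability that the formula is satisfiable. Since $\ex Z>3$, Lemma~\ref{core} shows that $4^{n'-m'}\to0$ in probability.
\end{proof}

For the other half, let $\xi$ be a random variable that equals $1$ with probability $\frac14$ and $-\frac13$ with probability $\frac34$. Define the \emph{weight} of a set $T$ of clauses to be
\[
W(T)=3^{|T|}\prod_v\ex\bigl(\xi^{\deg_T(v)}\bigr).
\]
The moments $\ex(\xi^i)=\frac14\bigl(1+3(-\frac13)^i\bigr)$ are nonnegative, and $\ex\xi=0$. So $W(T)\ge0$, and $W(T)=0$ unless $T$ is a stopping set. In particular, only subsets of $K$ have nonzero weight.

\begin{lemma}\label{variance}
Given $H$, the formula is unsatisfiable with probability at most $\sum_{T\ne\emptyset}W(T)$.
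\end{lemma}

\begin{proof}
Fix $H$, and let $N$ count the satisfying assignments, so that $\ex N=4^{n-m}$. Choose two assignments $\sigma,\tau$ independently and uniformly. Put $\xi_v=1$ if $\sigma(v)=\tau(v)$, and $\xi_v=-\frac13$ otherwise. The $\xi_v$ are independent copies of $\xi$. By Lemma~\ref{pair}, the constraint on a clause $e$ accepts both $\sigma$ and $\tau$ with probability $\frac1{16}\bigl(1+3\prod_{v\in e}\xi_v\bigr)$. Multiplying over the clauses and expanding,
\[
\frac{\ex(N^2)}{(\ex N)^2}
=\ex\prod_{e}\Bigl(1+3\prod_{v\in e}\xi_v\Bigr)
=\sum_T3^{|T|}\,\ex\prod_v\xi_v^{\deg_T(v)}
=1+\sum_{T\neq\emptyset}W(T).
\]
Chebyshev's inequality gives $\pr(N=0)\le\ex(N^2)/(\ex N)^2-1$.
\end{proof}

A standard union bound removes the small sets from this sum. Put $\delta=10^{-4}$.

\begin{lemma}\label{small}
If $c\le1$, then a.a.s.\ every nonempty stopping set of $H$ has at least $\delta n$ clauses.
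\end{lemma}

The large sets require one inequality. For $w>0$, define
\begin{equation}\label{sAB}
s=\frac{1-w^2}{1+3w^2},\qquad
A=\frac{(1+3w^2)^3}{(1+3w^3)^2},\qquad
B=\frac{1+3\,\ex(s^Z)}{4}.
\end{equation}
As $w$ increases, $s$ decreases from $1$ to $-\frac13$. Let $s_0\in(\frac13,1)$ be its value when $3w^3=\delta$. Then $3w^3\ge\delta$ implies $|s|\le s_0$.

\begin{lemma}\label{key}
If $c<c^*$ is sufficiently close to $c^*$, then $AB\le1$ for all $w$ with $3w^3\ge\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} for $c<c^*$]
Deleting random clauses preserves satisfiability, so we may assume that $c>c_0$ and that $c$ is close enough to $c^*$ for Lemma~\ref{key} to apply. Since $\ex Z<3$, Lemma~\ref{core} provides a constant $\beta>0$ and a sequence $\epsilon_n\to0$ such that $H$ a.a.s.\ satisfies
\begin{equation}\label{good}
n'-m'\ge\beta n,\qquad
\sum_{i\ge2}\Bigl|\frac{|\{v:d_v=i\}|}{n'}-\pr(Z=i)\Bigr|\le\epsilon_n.
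\end{equation}
(For probability distributions on the integers, pointwise convergence implies convergence in $\ell^1$.) Call a list of clauses \emph{good} if its 2-core satisfies~\eqref{good}, and let
\[
S_j=\sum_{T\subseteq K,\ |T|=j}W(T).
\]
By Lemmas~\ref{variance} and~\ref{small}, the formula is unsatisfiable with probability at most
\begin{equation}\label{goal}
o(1)+\sum_{\delta n\le j\le n}\ex\bigl(S_j\mathbf 1_{\rm good}\bigr).
\end{equation}
By~\eqref{transfer}, it is enough to show that this sum is $o(1)$ for $\tH$.

So we work with $\tH$. Condition on $K$ and $(d_v)$ as in Lemma~\ref{uniform}, and suppose that they satisfy~\eqref{good}. Below, the expectation of $S_j$ is conditional on these data, and products run over the $n'$ variables of the 2-core. Since $S_j=0$ for $j>m'$, fix $j$ with $\delta n\le j\le m'$.

By Lemma~\ref{uniform}, any $j$ given clauses of $K$ receive a uniformly random set of $3j$ of the $3m'$ copies of variables. The number of such sets containing $i_v$ copies of each $v$ is $\prod_v\binom{d_v}{i_v}$. Hence, writing $[z^{3j}]$ for the coefficient of $z^{3j}$,
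\[
\ex S_j=3^j\binom{m'}{j}\binom{3m'}{3j}^{-1}[z^{3j}]P(z),
\]
where
\[
P(z)=\prod_v\sum_{i=0}^{d_v}\binom{d_v}{i}\ex(\xi^i)z^i
=\prod_v\frac{(1+z)^{d_v}+3(1-z/3)^{d_v}}4.
\]
The coefficients of $P$ are nonnegative, so $[z^{3j}]P(z)\le P(3w^2)/(3w^2)^{3j}$ for every $w>0$. Also $\binom{3m'}{3j}\ge\binom{m'}{j}^3$. With $s$ as in~\eqref{sAB}, these two bounds give
\[
\ex S_j\le\left[\binom{m'}{j}(3w^3)^j\right]^{-2}(1+3w^2)^{3m'}\prod_v\frac{1+3s^{d_v}}4.
\]
Choose $w$ so that $3w^3=j/(m'+1-j)$, and note that $3w^3\ge j/n\ge\delta$. Comparing consecutive terms shows that $\binom{m'}{j}(3w^3)^j$ is a largest term in the binomial expansion of $(1+3w^3)^{m'}$. It is therefore at least $(1+3w^3)^{m'}/(m'+1)$, and so
\begin{equation}\label{Sj}
\ex S_j\le(m'+1)^2A^{m'}\prod_v\frac{1+3s^{d_v}}4.
\end{equation}

We have $s^i\ge-\frac1{27}$ for all $i\ge2$, so $B$ and all factors of the last product are at least $\frac29$. By~\eqref{good}, the average of these factors is at most $B+\epsilon_n$. The inequality of arithmetic and geometric means bounds their product by $(B+\epsilon_n)^{n'}=\rme^{o(n)}B^{n'}$, uniformly in $j$. Finally, $AB\le1$ by Lemma~\ref{key}, and $B\le(1+3s_0^2)/4<1$ because $Z\ge2$ and $|s|\le s_0$. Thus~\eqref{Sj} yields
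\[
\ex S_j\le\rme^{o(n)}(AB)^{m'}B^{n'-m'}
\le\rme^{o(n)}\left(\frac{1+3s_0^2}{4}\right)^{\beta n}.
\]
This is exponentially small, uniformly in $j$ and in the conditioning. Hence~\eqref{goal} is $o(1)$.
\end{proof}

\section{Remaining Details}\label{sec:details}

\subsection{The Inequality $AB\le1$}

\begin{proof}[Proof of Lemma~\ref{key}]
We first show that, if $c<c^*$ is close enough to $c^*$, then
\begin{equation}\label{pgf}
\ex(s^Z)\le s^3+\tfrac23s^2(1-s)^2\qquad\text{whenever }|s|\le s_0.
\end{equation}
For an integer $i\ge0$, the second derivative of $s^i$ is at most $i(i-1)$ on $[-1,1]$. So Taylor's theorem at $1$ gives $s^i\le1-i(1-s)+\binom i2(1-s)^2$. Put $i=Z-2$ and take expectations. Since $\ex Z<3$ and $1-s\ge1-s_0$, we obtain
\[
\ex(s^{Z-2})\le s+(3-\ex Z)(1-s)+\ex\binom{Z-2}2(1-s)^2\le s+\kappa(1-s)^2,
\]
where
\[
\kappa=\frac{3-\ex Z}{1-s_0}+\ex\binom{Z-2}{2}.
\]
After multiplying by $s^2$, we see that~\eqref{pgf} holds if $\kappa\le\frac23$.

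For $i\ge3$ we have $i\,\pr(Z=i)=x\,\pr(Z=i-1)$. Multiplying by $i-2$ and summing gives $\ex(Z(Z-2))=x(\ex Z-1)$, and therefore
\[
2\,\ex\binom{Z-2}{2}=x(\ex Z-1)-3(\ex Z-2).
\]
The constant $s_0$ does not depend on $c$. So as $c\uparrow c^*$ we have $\ex Z\to3$ and $\kappa\to x(c^*)-\frac32$. By~\eqref{mean}, $\ex Z>3$ is equivalent to $(3-x)\rme^x<3+2x$. At $x=\frac{13}6$ this reads $\rme^{13/6}<8.8$, which is true, as $\rme^{13/6}=8.72\ldots$. Hence $x(c^*)<\frac{13}6$, the limit of $\kappa$ is less than $\frac23$, and~\eqref{pgf} follows.

Now put $y=1+3w^2$, so that $s=(1-w^2)/y$ and $1-s=4w^2/y$. Expanding,
\[
\frac{1+3s^3}{4}=\frac{1+9w^4+6w^6}{y^3}=\frac1A-\frac{3w^3(1-w)^2(2+w)}{y^3}
\]
and
\[
\frac{s^2(1-s)^2}{2}=\frac{8w^4(1-w)^2(1+w)^2}{y^4}.
\]
By~\eqref{pgf}, $B$ is at most the sum of these two quantities. Therefore
\begin{align*}
\frac1A-B&\ge\frac{w^3(1-w)^2}{y^4}\Bigl(3(2+w)(1+3w^2)-8w(1+w)^2\Bigr)\\
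&=\frac{w^3(1-w)^2}{y^4}\,\bigl(6-5w+2w^2+w^3\bigr).
\end{align*}
This is nonnegative, because $6-5w+2w^2$ has discriminant $25-48<0$.
\end{proof}

\subsection{Small Stopping Sets}

\begin{proof}[Proof of Lemma~\ref{small}]
By~\eqref{transfer}, we may work with $\tH$. The $3j$ places of a stopping set of $j$ clauses hold at most $h=\lfloor3j/2\rfloor$ distinct variables. Since $m\le n$, for $1\le j<\delta n$ the expected number of such sets is at most
\[
\binom nj\binom nh\Bigl(\frac hn\Bigr)^{3j}
\le\Bigl(\frac{\rme n}{j}\Bigr)^j\rme^{h}\Bigl(\frac hn\Bigr)^{3j-h}
\le\Bigl(\frac{\rme n}{j}\Bigr)^j\Bigl(\frac{3\rme j}{2n}\Bigr)^{3j/2}
\le\Bigl(23\sqrt{j/n}\Bigr)^j.
\]
The last expression is at most $0.23^j$, and it tends to 0 for each fixed $j$. So its sum over $1\le j<\delta n$ tends to 0.
\end{proof}

\section{Conclusion}

We have derived Theorem~\ref{main} from the degree distribution of the 2-core and a single polynomial inequality.

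Connamacher and Molloy conjectured that the threshold does not depend on the size $d$ of the domain, and the proof above extends to a few more values of $d$. Put $q=d-1$. Let $\xi$ equal $1$ with probability $1/d$ and $-1/q$ otherwise, and let $W(T)=q^{|T|}\prod_v\ex(\xi^{\deg_T(v)})$. Take $z=qw^2$ with $qw^3=j/(m'+1-j)$, and replace~\eqref{sAB} by
\[
s=\frac{1-w^2}{1+qw^2},\qquad
A=\frac{(1+qw^2)^3}{(1+qw^3)^2},\qquad
B=\frac{1+q\,\ex(s^Z)}{d}.
\]
The same steps then lead to
\[
\frac1A-B\ge\frac{qw^3(1-w)^2}{3(1+qw^2)^4}\Bigl(6-(2d-3)w+(2d-6)w^2+(d-3)w^3\Bigr).
\]
For $4\le d\le11$, the first three terms in the last factor form a quadratic with negative discriminant. So $c^*$ is the threshold of random $(3,d)$-UE-CSP for each of these $d$. For large $d$ the cubic takes negative values, and this argument does not settle the conjecture.

\begin{thebibliography}{99}

\bibitem{AM} D.~Achlioptas and M.~Molloy. The solution space geometry of random linear equations. \emph{Random Structures and Algorithms} 46 (2015), 197--231.

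\bibitem{ACGM} P.~Ayre, A.~Coja-Oghlan, P.~Gao and N.~M\"uller. The satisfiability threshold for random linear equations. \emph{Combinatorica} 40 (2020). arXiv:1710.07497.

\bibitem{CW} J.~Cain and N.~Wormald. Encores on cores. \emph{Electronic Journal of Combinatorics} 13 (2006), R81.

\bibitem{CKKR} A.~Coja-Oghlan, M.~Kang, L.~Krieg and M.~Rolvien. The $k$-XORSAT threshold revisited. \emph{Electronic Journal of Combinatorics} 31 (2024), P2.16.

\bibitem{CM} H.~Connamacher and M.~Molloy. The satisfiability threshold for a seemingly intractable random constraint satisfaction problem. \emph{SIAM Journal on Discrete Mathematics} 26 (2012). arXiv:1202.0042.

\bibitem{DGMMPR} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh and M.~Rink. Tight thresholds for cuckoo hashing via XORSAT. \emph{Proceedings of ICALP 2010}. arXiv:0912.0287.

\bibitem{DM} O.~Dubois and J.~Mandler. The 3-XORSAT threshold. \emph{Proceedings of FOCS 2002}, 769--778.

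\bibitem{Gal} R.~G.~Gallager. \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GM} P.~Gao and T.~Morrison. The satisfiability threshold and solution space of random uniquely extendable constraint satisfaction problems. arXiv:2512.13819, 2025.

\bibitem{GM2} P.~Gao and T.~Morrison. The satisfiability threshold of random linear equations over finite commutative rings. arXiv:2609.23282, 2026.

\bibitem{GF} A.~Goerdt and L.~Falke. Satisfiability thresholds beyond $k$-XORSAT. arXiv:1112.2118, 2011.

\bibitem{Kol} V.~F.~Kolchin. \emph{Random Graphs}. Cambridge University Press, 1999.

\bibitem{MMU} C.~M\'easson, A.~Montanari and R.~Urbanke. Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. \emph{IEEE Transactions on Information Theory} 54 (2008). arXiv:cs/0506083.

\bibitem{Mol} M.~Molloy. Cores in random hypergraphs and Boolean formulas. \emph{Random Structures and Algorithms} 27 (2005), 124--135.

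\bibitem{PS} B.~Pittel and G.~B.~Sorkin. The satisfiability threshold for $k$-XORSAT. \emph{Combinatorics, Probability and Computing} 25 (2016). arXiv:1212.1905.

\end{thebibliography}

\end{document}
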